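\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\tsilt}{\operatorname{\mathsf{2silt}}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau\text{-}tilt}}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}
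\title[Weak orders on finite Coxeter groups]{Weak orders on finite Coxeter groups and posets of support $\tau$-tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the finite dimensional algebras whose support $\tau$-tilting poset is the weak order of a finite Coxeter group $W$, extending Kase's theorem for symmetric groups. Such an algebra exists if and only if $W$ has no component of type $H_3$ or $H_4$. For irreducible $W$ of rank at least three, the poset forces the $g$-fan to be a Coxeter fan, and this can be tested on the weights attached to the leaves of the Dynkin diagram. In type $D$ we turn the test into a list of conditions on extensions of thin modules. We also show that the recognition problem, which is polynomial in type $A$, is coNP-complete in type $D$.
\end{abstract}
\maketitle

\section{Introduction}

Adachi, Iyama and Reiten \cite{AIR} enlarged the class of tilting modules to that of support $\tau$-tilting modules, for which mutation is always defined. These modules form a poset $\sttilt\Lambda$ whose Hasse quiver records mutation. Weak orders are among the basic examples.

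\begin{theorem}[\cite{M,FG}]\label{known}
The support $\tau$-tilting poset of a classical or generalized preprojective algebra of Dynkin type is the weak order on its Weyl group.
\end{theorem}

Dihedral groups occur as well \cite[Proposition 6.1]{K2}. The groups $H_3$ and $H_4$ are not covered by these constructions (compare the proof of \cite[Proposition 4.34]{E}). In type $A$, Kase found all the algebras with the given poset.

\begin{theorem}[{\cite[Theorem 3.3]{K1}}]\label{kase}
Let $\Lambda=kQ/I$ with $k$ algebraically closed. Then $\sttilt\Lambda$ is isomorphic to the weak order on $\mathfrak S_{n+1}$ if and only if the following condition {\rm(K)} holds.
\begin{itemize}
\item Deleting the loops of $Q$ leaves the double quiver of a path with $n$ vertices.
\item Each arrow $x:i\to j$ with $i\ne j$ satisfies $x\Lambda e_j=e_i\Lambda e_j=e_i\Lambda x$.
\item The shortest path between any two vertices is nonzero in $\Lambda$.
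\end{itemize}
\end{theorem}

Criteria of the same kind are known for the posets of tree quiver algebras \cite{AK}, and of Nakayama and generalized Brauer tree algebras \cite{K2}. They do not cover the other Weyl groups. Aoki, Higashitani, Iyama, Kase and Mizuno showed that the algebras of Theorem \ref{known} have Coxeter fans as $g$-fans \cite{A1}. They asked for a characterization of the algebras with a prescribed $g$-fan \cite[Problem 1.4]{A2}, and studied convex fans of ranks two and three \cite{A2,A3}.

In this paper we treat all finite Coxeter groups. We show that $H_3$ and $H_4$ never occur (Theorem \ref{existence}). For the other irreducible groups of rank at least three we give one criterion, valid over any field (Theorem \ref{main}). It also answers the question above for Coxeter fans. The criterion is stated in terms of matrices over $\Lambda$, and in type $D$ we make it fully explicit (Theorem \ref{typeD}). Finally we show that, unless $\mathrm P=\mathrm{NP}$, no criterion in type $D$ can be as easy to check as (K) (Theorem \ref{hard}).

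\subsection*{Notation}
Throughout, $\Lambda$ is a basic finite dimensional algebra over a field $k$, with a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. Modules are finitely generated right modules.
\begin{enumerate}[1.]
\item We put $P_i=e_i\Lambda$ and denote its top by $S_i$. For a set $\Gamma$ of vertices, $\Lambda_\Gamma:=\Lambda/(e_i\mid i\notin\Gamma)$.
\item When we write $\Lambda=kQ/I$, the field is algebraically closed and $I$ is admissible. Paths are composed from left to right, and $Q^\circ$ is $Q$ without its loops.
\item Morphisms between complexes are taken in the homotopy category.
\end{enumerate}

\section{Preliminary}

\subsection{Support $\tau$-tilting modules and silting complexes}
A two-term complex $U=[U^{-1}\to U^0]$ of projective modules is \emph{presilting} if $\Hom(U,U[1])=0$. It is \emph{silting} if moreover the number $|U|$ of its non-isomorphic indecomposable summands is $n$. The basic two-term silting complexes form a poset $\tsilt\Lambda$, where $T\ge T'$ means $\Hom(T,T'[1])=0$.

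The \emph{$g$-vector} of $U$ is $[U^0]-[U^{-1}]\in K_0(\proj\Lambda)=\bigoplus_i\Z\omega_i$, where $\omega_i:=[P_i]$. Let $\sigma(U)\subset K_0(\proj\Lambda)_\R$ be the cone spanned by the $g$-vectors of the indecomposable summands of $U$, and put $\sigma_+:=\sigma(\Lambda)$.

\begin{theorem}[\cite{AIR,DIJ}; see also \cite{A1}]\label{basic}
There is a poset isomorphism $\sttilt\Lambda\simeq\tsilt\Lambda$, and the following hold.
\begin{enumerate}[{\rm(1)}]
\item A two-term presilting complex is determined by its $g$-vector and is a summand of a two-term silting complex. It has a representative whose two terms have no common summand.
\item The cones $\sigma(U)$ with $U$ presilting form a fan $\Sigma(\Lambda)$, the \emph{$g$-fan}. For $T\in\tsilt\Lambda$, the $g$-vectors of the indecomposable summands of $T$ form a $\Z$-basis, and $\sigma(T)$ lies in a closed orthant.
\item Suppose that $\tsilt\Lambda$ is finite. Then $\Sigma(\Lambda)$ is complete. Two elements $T,T'$ are adjacent in the Hasse quiver if and only if their cones share a facet. In that case $T>T'$ if and only if $\sigma(T)$ and $\sigma_+$ lie on the same side of the hyperplane spanned by this facet.
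\end{enumerate}
\end{theorem}

\subsection{Stability and reduction}
Let $V=\bigoplus_i\R\alpha_i$, where $(\alpha_i)$ is the basis dual to $(\omega_i)$. For a module $M$ and $\theta\in V^*=K_0(\proj\Lambda)_\R$, put $\dv M=\sum_i\dim_k(Me_i)\alpha_i$ and $\theta(M)=\theta(\dv M)$.

Following King \cite{Ki}, $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(N)\le0$ for all submodules $N$. It is \emph{$\theta$-stable} if moreover $M\ne0$ and $\theta(N)<0$ for $0\ne N\ne M$. The $\theta$-semistable modules form an extension-closed abelian subcategory $\mathcal W_\theta$ whose simple objects are the $\theta$-stable modules. We call $M$ \emph{stable} if it is $\theta$-stable for some $\theta$.

\begin{theorem}[\cite{J,BST,Y,As,A1}]\label{reduction}
For each basic two-term presilting complex $U$ there is an algebra $\Lambda^U$ with $n-|U|$ simple modules such that the following hold.
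\begin{enumerate}[{\rm(1)}]
\item The elements of $\tsilt\Lambda$ having $U$ as a summand form an interval isomorphic to $\tsilt\Lambda^U$. Compatibly with this, the images of their cones in $V^*/\R\sigma(U)$, with the quotient lattice, are the maximal cones of $\Sigma(\Lambda^U)$.
\item For $\theta$ in the relative interior of $\sigma(U)$, the category $\mathcal W_\theta$ is independent of $\theta$ and equivalent to $\mod\Lambda^U$.
\end{enumerate}
If $U$ is $e\Lambda$ or $e\Lambda[1]$ for an idempotent $e$, then $\Lambda^U=\Lambda/(e)$.
\end{theorem}

We shall use the following consequence of (2). Suppose that $\lambda,\lambda'$ lie in a common cone of $\Sigma(\Lambda)$ and that $a,b>0$. Then the smallest cone containing $a\lambda+b\lambda'$ contains $\lambda$ and $\lambda'$, so
\begin{equation}\label{vanish}
M\in\mathcal W_{a\lambda+b\lambda'}\ \Longrightarrow\ \lambda(M)=\lambda'(M)=0.
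\end{equation}

\subsection{Weak orders and Coxeter fans}
Let $W$ be a finite Coxeter group with simple reflections $s_i$, and let $m_{ij}$ be the order of $s_is_j$. We use the right weak order, whose covering relations are $w<ws_i$ for $\ell(ws_i)>\ell(w)$. It is a self-dual lattice, isomorphic to the left weak order. We write $W_J$ for standard parabolic subgroups. If $ws_i,ws_j>w$, then $[w,ws_i\vee ws_j]=wW_{\{i,j\}}$; see \cite[Chapter 3]{BB}.

Let $C=(c_{ij})_{1\le i,j\le n}$ be an indecomposable Cartan matrix of finite type with $n\ge2$, and let $\Delta$ be the tree underlying its Dynkin diagram. All entries of $C^{-1}$ are positive. The Weyl group acts on $V$ and $V^*$ by
\[
s_i\alpha_j=\alpha_j-c_{ij}\alpha_i,\qquad s_i\omega_i=\omega_i-\sum_jc_{ij}\omega_j,\qquad s_i\omega_j=\omega_j\quad(j\ne i).
\]
The \emph{Coxeter fan} $\Sigma(C)$ consists of the \emph{chambers} $w\sigma_+$ and their faces. An \emph{open face} is the relative interior of one of its cones. A \emph{leaf weight} is a weight $w\omega_i$ where $i$ is a leaf of $\Delta$.

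\section{Main result}

We first determine which groups occur, and reduce to irreducible ones.

\begin{theorem}\label{existence}
Let $W$ be a finite Coxeter group with irreducible components $W_1,\dots,W_r$.
\begin{enumerate}[{\rm(1)}]
\item We have $\sttilt\Lambda\simeq(W,\le)$ if and only if $\Lambda\simeq\Lambda_1\times\dots\times\Lambda_r$ with $\sttilt\Lambda_t\simeq(W_t,\le)$ for all $t$.
\item If some $W_t$ is of type $H_3$ or $H_4$, there is no such $\Lambda$ over any field. Otherwise there is one over every algebraically closed field.
\end{enumerate}
\end{theorem}

For $\lambda=\sum_i\lambda_i\omega_i\in K_0(\proj\Lambda)$ put $P^{\pm}_\lambda=\bigoplus_iP_i^{\max(\pm\lambda_i,0)}$. Given a Cartan matrix $C$ as above, we consider the following condition.

\begin{condition}\label{leaf}
There are complexes $X_\lambda=[P_\lambda^-\xrightarrow{d_\lambda}P_\lambda^+]$, one for each leaf weight $\lambda$, with the following properties.
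\begin{enumerate}[(a)]
\item $\Hom(X_{w\omega_i},X_{w\omega_j}[1])=0$ for all $w\in W$ and all leaves $i,j$, equal or not.
\item $\Hom(X_{ws_i\omega_i},X_{w\omega_i}[1])\ne0$ for all leaves $i$ and all $w\in W$ with $ws_i>w$.
\end{enumerate}
\end{condition}

These are rank conditions on matrices over $\Lambda$, because
\[
\Hom(X_\lambda,X_\mu[1])=\Hom(P^-_\lambda,P^+_\mu)\big/\big(d_\mu\Hom(P^-_\lambda,P^-_\mu)+\Hom(P^+_\lambda,P^+_\mu)d_\lambda\big).
\]
If (a) holds, each $X_\lambda$ is presilting and hence unique up to isomorphism. So (b) does not depend on the choices.

\begin{example}\label{typeA}
Suppose that $\Lambda$ satisfies (K), and let $\pi_{ij}$ be the shortest path from $i$ to $j$. By \cite[Lemma 4.3]{K1}, we have $e_i\Lambda e_j=e_i\Lambda \pi_{ij}=\pi_{ij}\Lambda e_j$, and every other path from $i$ to $j$ lies in $\rad(e_i\Lambda e_i)\pi_{ij}$. In particular no element of $I$ involves a shortest path.

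The leaf weights in type $A_n$ are $\pm(\omega_a-\omega_{a-1})$ for $1\le a\le n+1$, where $\omega_0=\omega_{n+1}=0$. Take the complexes $X_a=[P_{a-1}\to P_a]$ and $Y_a=[P_a\to P_{a-1}]$ given by the arrows. Then $\Hom(X_a,X_b[1])$ is the quotient of $e_b\Lambda e_{a-1}$ by the paths that start with $b\to b-1$ or end with $a\to a-1$. It vanishes for $a\le b$, and $\pi_{b,a-1}$ is nonzero in it for $a>b$. The complexes $Y_a$ behave symmetrically.

Likewise $\Hom(X_a,Y_b[1])=0=\Hom(Y_b,X_a[1])$ for $a\ne b$, since the relevant shortest path starts or ends with one of the two differentials. Thus (K) implies Condition \ref{leaf}.
\end{example}

Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $W$ be an irreducible finite Coxeter group which has rank at least three or is of type $A_2$. The following are equivalent.
\begin{enumerate}[{\rm(1)}]
\item $\sttilt\Lambda\simeq(W,\le)$.
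\item $\Sigma(\Lambda)=\Sigma(C)$ for some Cartan matrix $C$ whose Weyl group has the Coxeter type of $W$.
\item $\Lambda$ satisfies Condition \ref{leaf} for some such $C$.
\end{enumerate}
Moreover, for each fixed $C$, Condition \ref{leaf} is equivalent to $\Sigma(\Lambda)=\Sigma(C)$.
\end{theorem}

\begin{remark}
The remaining irreducible groups are $A_1$, which corresponds to local algebras, and $I_2(m)$ with $m\ge4$. For $I_2(m)$ the poset does not force a Coxeter fan. By Subsection \ref{n2}, $\sttilt\Lambda\simeq I_2(m)$ if and only if $n=2$ and $\Sigma(\Lambda)$ is finite with exactly $m-2$ rays in each of the two open quadrants of mixed sign. There are finitely many such fans, and all of them occur \cite[Theorem 1.3]{A2}.
\end{remark}

Now let $\Delta$ be of type $D_n$ with $n\ge4$. It consists of a path $1,2,\dots,f$, where $f=n-2$, and two leaves $p,q$ attached to $f$. Suppose that $Q^\circ$ is the double quiver of $\Delta$.

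A \emph{string} is a representation of $Q$ with $k$ at each vertex of a path in $\Delta$ and $0$ elsewhere, such that on each edge of the path one of the two arrows acts as the identity. All other arrows act as zero. For $s\in\{p,q\}$, $1\le a\le f+1$ and a word $o\in\{+,-\}^f$, let $M_s(a,o)$ be the string on $a,a+1,\dots,f,s$ in which the edge following $j$ points away from $j$ exactly when $o_j=+$. Thus $M_s(f+1,o)=S_s$. The constant words are written $+$ and $-$.

Let $\Gamma$ be a path with at least two vertices which ends at $f$, and let $u,v$ be the two neighbours of $f$ outside $\Gamma$. Strings on $\Gamma\cup\{u\}$ and $\Gamma\cup\{v\}$ are \emph{twins} if they agree on $\Gamma$ and their last edges both point towards $f$ or both point away from $f$. So twins are the pairs $M_p(a,o),M_q(a,o)$ with $a<f$, together with the analogous pairs for $\Gamma=\{p,f\}$ and $\Gamma=\{q,f\}$.

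\begin{condition}\label{condD}
\begin{enumerate}[(a)]
\item $Q^\circ$ is the double quiver of $\Delta$, and $\Lambda_\Gamma$ satisfies (K) for each of the three maximal paths $\Gamma$ of $\Delta$.
\item $\Ext^1_\Lambda(X,Y)=0$ for all twins $X,Y$.
\item The following groups are nonzero:
\begin{align*}
&\Ext^1_\Lambda(M_p(a,+),M_q(b,-))&&\text{for }a\ne b,\\
&\Ext^1_\Lambda(M_s(b,o),M_{s'}(a,o))&&\text{for }a<b,\ o_{b-1}=+,\ \{s,s'\}=\{p,q\}.
\end{align*}
\end{enumerate}
\end{condition}

By (a) and Example \ref{typeA}, all strings are $\Lambda$-modules, so (b) and (c) make sense.

\begin{theorem}\label{typeD}
For $\Lambda=kQ/I$, the poset $\sttilt\Lambda$ is the weak order of type $D_n$ if and only if $\Lambda$ satisfies Condition \ref{condD} for some numbering of the vertices.
\end{theorem}

\section{Proofs of Theorems \ref{existence}, \ref{main} and \ref{typeD}}

\subsection{Case $n=2$}\label{n2}
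Let $n=2$ and let $\tsilt\Lambda$ be finite. Put $x=\omega_1$ and $y=\omega_2$, and abbreviate $ax-by$ to $(a,b)$. We identify rays with their primitive generators. By Theorem \ref{basic}, the rays of $\Sigma(\Lambda)$ in cyclic order are
\[
x,\ p_1,\dots,p_l,\ -y,\ -x,\ -q_1,\dots,-q_{l'},\ y,
\]
where each $p_t$ and $q_t$ has the form $(a,b)$ with $a,b>0$. The Hasse quiver consists of two paths from $\Lambda$ to $\Lambda[1]$, of lengths $l+2$ and $l'+2$.

Since the fan is nonsingular, $(1,0),p_1,\dots,p_l,(0,1)$ arises from $(1,0),(0,1)$ by repeatedly inserting the sum of two neighbours \cite[\S2.5]{F}. The same holds for the $q_t$. The two neighbours of a ray $r$ add up to an integer multiple of $r$, and we call this integer the \emph{weight} of $r$.

\begin{lemma}\label{arrow}
We have $l=0$ if and only if $\Ext^1(S_1,S_2)=0$, and symmetrically for $l'$.
\end{lemma}
\begin{proof}
The equality $l=0$ says that $P_1\oplus P_2[1]$ is presilting, that is, $e_1\Lambda e_2=0$. With only two vertices, this is equivalent to $\Ext^1(S_1,S_2)=0$.
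\end{proof}

\begin{lemma}\label{polygon}
Suppose that $l=l'=m-2$, and let $R$ consist of every second ray.
\begin{enumerate}[{\rm(1)}]
\item If $m=2$ or $m=3$, all weights are $m-2$. If $m=3$, then $\sum_{r\in R}r=0$.
\item If $m=4$ and $\sum_{r\in R}r=0$, the weights of all the rays alternate between $1$ and $2$.
\item If $m=5$ and $\sum_{r\in R}r=0$, the weights of the rays in $R$ are $1,2,3,3,2$ in cyclic order.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $m=3$ we have $p_1=q_1=(1,1)$, and the assertions are immediate.

(2) Each of the sequences $p$ and $q$ is either $(2,1),(1,1)$ or $(1,1),(1,2)$. The sum over $R$ is $p_1-q_1$ or $p_2-q_2$, so the two sequences coincide. In both cases the weights alternate.

(3) Replacing $(x,y)$ by $(-x,-y)$ if necessary, we may assume that $R=\{x,p_2,-y,-q_1,-q_3\}$. The hypothesis becomes $(1,1)+p_2=q_1+q_3$. There are five possible sequences $z_1,z_2,z_3$:
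\[
\begin{array}{c|c|c|c}
 &z_1,\ z_2,\ z_3&(1,1)+z_2&z_1+z_3\\\hline
\mathrm{I}&(3,1),(2,1),(1,1)&(3,2)&(4,2)\\
\mathrm{II}&(2,1),(3,2),(1,1)&(4,3)&(3,2)\\
\mathrm{III}&(2,1),(1,1),(1,2)&(2,2)&(3,3)\\
\mathrm{IV}&(1,1),(2,3),(1,2)&(3,4)&(2,3)\\
\mathrm{V}&(1,1),(1,2),(1,3)&(2,3)&(2,4)
\end{array}
\]
Hence $(p,q)$ is $(\mathrm I,\mathrm{II})$ or $(\mathrm V,\mathrm{IV})$. The weights of $x,p_2,-y,-q_1,-q_3$ are $3,2,1,2,3$ in the first case and $1,2,3,3,2$ in the second.
\end{proof}

\subsection{`if' part}
We fix a Cartan matrix $C$. The next proposition explains Condition \ref{leaf}(a). As in \cite[Section 2]{As}, we study a stable module through its stable factors on the boundary of its wall.

\begin{proposition}\label{coarse}
The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item Condition \ref{leaf}{\rm(a)} holds for some choice of the $X_\lambda$.
\item The dimension vector of every stable module is proportional to a root.
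\item $\Sigma(\Lambda)$ is complete and each of its maximal cones is a union of chambers.
\end{enumerate}
\end{proposition}
\begin{proof}
(ii)$\Rightarrow$(iii). By Theorem \ref{reduction}(2), each facet of a maximal cone is orthogonal to the dimension vector of a stable module. So it lies in a reflecting hyperplane. Hence every maximal cone is a union of chambers. There are then only finitely many, and the fan is complete.

(iii)$\Rightarrow$(i). Each leaf weight $\lambda$ is a lattice point of $\Sigma(\Lambda)$, so it is the $g$-vector of a unique presilting complex $X_\lambda$. If $w\sigma_+\subset\sigma(T)$, then $X_{w\omega_i}\in\add T$ for all leaves $i$.

(i)$\Rightarrow$(ii). Suppose not, and take a stable module $B$ of minimal dimension such that $d=\dv B$ is not proportional to a root. Let $D$ and $D^\circ$ be the sets of $\theta$ for which $B$ is semistable and stable, respectively. Then $D$ is closed, and $D^\circ$ is nonempty and open in $d^\perp$.

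\smallskip\noindent\emph{Claim. Let $F$ be an open face on which $d$ does not vanish identically. If $F$ meets $D$, then $F\cap d^\perp\subset D^\circ$.}
\smallskip

Suppose that $\theta\in F\cap(D\setminus D^\circ)$. The composition factors of $B$ in $\mathcal W_\theta$ are stable and smaller than $B$. Hence $d$ is a linear combination of roots vanishing at $\theta$. These roots vanish on all of $F$, a contradiction. Thus $F\cap D=F\cap D^\circ$ is nonempty, open and closed in the convex set $F\cap d^\perp$. This proves the claim.

Since $d^\perp$ is not a reflecting hyperplane, $D^\circ$ meets the interior of some chamber $w\sigma_+$. By the claim, $w\sigma_+\cap d^\perp\subset D$. Write $x=w^{-1}d=\sum_tx_t\alpha_t$, so that $x_t=(w\omega_t)(d)$. There are vertices $a,b$ with $x_a>0>x_b$. The point
\[
\theta_0=-x_b\,w\omega_a+x_a\,w\omega_b
\]
lies in $D$, and therefore in $D^\circ$ by the claim.

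We now move $a$ and $b$ out to leaves. If $a$ is not a leaf, let $K$ be a component of $\Delta\setminus\{a\}$ which does not contain $b$. Otherwise put $K=\emptyset$. Define $K'$ in the same way with $a$ and $b$ interchanged. The sets $K$ and $K'$ are disjoint, and no edge joins them. So we can choose $u\in W_K\times W_{K'}$ such that $y=u^{-1}x$ satisfies
\[
\sum_jc_{tj}y_j\ge0\quad(t\in K),\qquad\sum_jc_{tj}y_j\le0\quad(t\in K').
\]
We have $y_a=x_a$ and $y_b=x_b$. For $t\in K$ the inequality reads $\sum_{j\in K}c_{tj}y_j\ge-c_{ta}x_a$. The right hand side is nonnegative, and is positive for one $t$. The inverse of the Cartan matrix of $K$ has positive entries, so $y$ is positive on $K$. Similarly $y$ is negative on $K'$. Both $K\cup\{a\}$ and $K'\cup\{b\}$ contain a leaf of $\Delta$. Hence there are leaves $i,j$ with $y_i>0>y_j$.

The chamber $wu\sigma_+$ contains $\theta_0$, and $d$ takes both signs on it. So $\theta_0$ is a limit of points of $d^\perp$ in the interior of this chamber, and $D^\circ$ meets that interior. By the claim, $D$ contains $-y_j\,wu\omega_i+y_i\,wu\omega_j$. By (i), the weights $wu\omega_i$ and $wu\omega_j$ lie in a common cone of $\Sigma(\Lambda)$. Now \eqref{vanish} gives $y_i=0$, a contradiction.
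\end{proof}

The next lemma explains Condition \ref{leaf}(b). For lattice-theoretic restrictions on simplicial quotients of the weak order, see \cite{DIRRT}.

\begin{lemma}\label{leafwall}
Let $\sigma$ be a simplicial cone which is a union of at least two chambers. Then $\sigma$ contains $w\sigma_+$ and $ws_i\sigma_+$ for some $w\in W$ and some leaf $i$.
\end{lemma}
\begin{proof}
Put $\mathcal C=\{w\mid w\sigma_+\subset\sigma\}$, and let $J\neq\emptyset$ be the set of $i$ such that $w,ws_i\in\mathcal C$ for some $w$. Translating $\sigma$, we may assume that $1\in\mathcal C$. By convexity $\mathcal C$ is connected in the Cayley graph, so $\mathcal C\subset W_J$.

Suppose that $J$ contains no leaf. Since $\Delta$ is a tree, every component of $J$ is then adjacent to at least two vertices outside $J$. For $l\notin J$, let
\[
\delta_l=\alpha_l+\sum_{j\in J}x_{lj}\alpha_j
\]
be the unique vector of this form which is fixed by $W_J$. Its coefficients solve $\sum_{j\in J}c_{tj}x_{lj}=-c_{tl}$ for $t\in J$. Hence $x_{lj}\ge0$, with strict inequality if $l$ is adjacent to the component of $j$.

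Every extreme ray of $\sigma$ is spanned by some $w\omega_t$ with $w\in W_J$. All the $\delta_l$ are nonnegative on such a vector. If $t\in J$, at least two of them are positive on it. If $t\notin J$, the vector is $\omega_t$, and only $\delta_t$ is positive on it. For $l\notin J$, write $\omega_l\in\sigma$ as a nonnegative combination of extreme rays, and evaluate on $\delta_{l'}$ for all $l'\ne l$. We see that $\omega_l$ itself spans an extreme ray.

Choose adjacent vertices $i\in J$ and $l\notin J$, and choose $w$ with $w,ws_i\in\mathcal C$. Neither $ws_l$ nor $ws_is_l$ belongs to $\mathcal C$. Therefore the distinct hyperplanes $(w\alpha_l)^\perp$ and $(ws_i\alpha_l)^\perp$ support facets of $\sigma$. Neither contains $\omega_l$. This is impossible, since a simplicial cone has only one facet missing a given extreme ray.
\end{proof}

\begin{proposition}\label{ifpart}
Condition \ref{leaf} holds if and only if $\Sigma(\Lambda)=\Sigma(C)$. In this case $\sttilt\Lambda\simeq(W,\le)$.
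\end{proposition}
\begin{proof}
Assume Condition \ref{leaf}. By Proposition \ref{coarse}, each maximal cone $\sigma(T)$ is a union of chambers. If it contained more than one, Lemma \ref{leafwall} would give $X_{w\omega_i},X_{ws_i\omega_i}\in\add T$ for a leaf $i$. This contradicts (b). So $\Sigma(\Lambda)=\Sigma(C)$.

Conversely, assume that $\Sigma(\Lambda)=\Sigma(C)$, and write $w\sigma_+=\sigma(T_w)$. By Theorem \ref{basic}(3), $T_w>T_{ws_i}$ if and only if $w\alpha_i$ is a positive root, that is, $ws_i>w$. So $\sttilt\Lambda$ is the dual of the weak order, which is isomorphic to the weak order.

Part (a) follows from Proposition \ref{coarse}. If $ws_i>w$, then $\Hom(X_{w\omega_i},X_{ws_i\omega_i}[1])=0$. The sum of these two complexes is not presilting, because their $g$-vectors lie strictly on opposite sides of $(w\alpha_i)^\perp$. This gives (b).
\end{proof}

\subsection{`only if' part}
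Let $W$ be any finite Coxeter group, and let $w\mapsto T_w$ be an anti-isomorphism from $W$ to $\tsilt\Lambda$. The Hasse graph is $n$-regular, so $W$ has rank $n$. Let $g_i(w)$ be the $g$-vector of the summand of $T_w$ which is exchanged along the edge $\{w,ws_i\}$. We number the vertices so that $g_i(1)=\omega_i$.

For $i\ne j$, let $U$ be the summand of $T_w$ obtained by removing the summands with $g$-vectors $g_i(w)$ and $g_j(w)$. By Theorem \ref{reduction} and Subsection \ref{n2}, the elements containing $U$ correspond to an interval of $W$ consisting of two chains which meet only at their ends. Its top is the join of its two atoms, so it is a coset of a parabolic subgroup of rank two. It contains $w$, $ws_i$ and $ws_j$, so it is $wW_{\{i,j\}}$. (Faces are recovered from the poset in a similar way in \cite[Section 3]{K2}.)

It follows that $g_j(ws_i)=g_j(w)$ for $j\ne i$. By Theorem \ref{basic}(2) there are integers $a_{ij}(w)=a_{ij}(ws_i)$ with
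\begin{equation}\label{exchange}
g_i(w)+g_i(ws_i)=\sum_{j\ne i}a_{ij}(w)\,g_j(w).
\end{equation}
Write $\Sigma_{ij}(w)$ for the fan $\Sigma(\Lambda^U)$. It is as in Lemma \ref{polygon}, with $m=m_{ij}$. An edge $\{u,us_i\}$ of the coset $wW_{\{i,j\}}$ crosses one ray of this fan, which we call an \emph{$i$-ray}. By \eqref{exchange}, its weight is $a_{ij}(u)$. The $i$-rays and the $j$-rays alternate. Lemma \ref{polygon}(1) gives
\begin{equation}\label{small}
a_{ij}(w)=m_{ij}-2\qquad\text{if }m_{ij}\le3.
\end{equation}

The following closing relation is of a kind familiar from toric geometry; compare \cite[\S1.7]{O}.

\begin{lemma}\label{closing}
Let $l\notin\{i,j\}$. For a ray $r$ of $\Sigma_{ij}(w)$ crossed by the edge $\{u,us_t\}$, put $a_l(r)=a_{tl}(u)$. Then $\sum_ra_l(r)\,r=0$.
\end{lemma}
\begin{proof}
Let $(\gamma_t(u))_t$ be the basis dual to $(g_t(u))_t$. By \eqref{exchange}, $\gamma_l(us_t)=\gamma_l(u)+a_{tl}(u)\gamma_t(u)$ for $t\ne l$. Walking once around the coset, we get $\sum a_{tl}(u)\gamma_t(u)=0$, where the sum runs over the steps $u\to us_t$.

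On the plane of $\Sigma_{ij}(w)$, the form $\gamma_t(u)$ is the primitive form which vanishes on the crossed ray $r$ and is positive on the cone being left. It therefore equals $\det(-,r)$ for one fixed orientation of the plane.
\end{proof}

\begin{proposition}\label{onlyif}
Let $W$ be as in Theorem \ref{main}. Then $W$ is not of type $H_3$ or $H_4$, and $\Sigma(\Lambda)=\Sigma(C)$ for a Cartan matrix $C$ with Weyl group $W$.
\end{proposition}
\begin{proof}
Suppose first that some $m_{ij}$ is at least $4$. By the classification of finite Coxeter groups, the pair $\{i,j\}$ is unique and $m_{ij}\in\{4,5\}$. We may name it so that there is a vertex $l$ with $m_{jl}=3$ and $m_{il}=2$. Put $\varphi(w)=a_{ji}(w)$. We claim that
\begin{equation}\label{invariant}
\varphi(ws_t)=\varphi(w)\qquad\text{for all }t\ne i.
\end{equation}
This is clear for $t=j$. For other $t$, apply Lemma \ref{closing} to $\Sigma_{jt}(w)$ with third index $i$.

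If $m_{jt}=2$, the two $j$-rays are opposite, as are the two $t$-rays, and they span different lines. So $\varphi$ takes the same value on both $j$-edges. If $m_{jt}=3$, then $m_{it}=2$ and $a_{ti}=0$, so only the three $j$-rays contribute. Up to a scalar, their only linear relation is that their sum is zero. So $\varphi$ takes the same value on all three $j$-edges. This proves \eqref{invariant}.

Next apply Lemma \ref{closing} to $\Sigma_{ij}(w)$ with third index $l$. Since $a_{il}=0$ and $a_{jl}=1$, the $j$-rays of $\Sigma_{ij}(w)$ add up to zero.

Assume that $m_{ij}=5$. By Lemma \ref{polygon}(3), $\varphi$ takes the values $1,2,3,3,2$ in cyclic order on the $j$-edges of every coset of $W_{\{i,j\}}$. Take $w$ with $\varphi(w)=2$. By \eqref{invariant}, $\varphi(v)=2$ for all $v\in wW_{\{j,l\}}$. For such $v$, put $\psi(v)=\varphi(vs_i)$.

In $vW_{\{i,j\}}$, the two $j$-edges next to $\{v,vs_j\}$ pass through $vs_i$ and $vs_js_i$. So $\{\psi(v),\psi(vs_j)\}=\{1,3\}$. On the other hand $\psi(vs_l)=\psi(v)$, because $s_l$ commutes with $s_i$ and \eqref{invariant} holds. Thus right multiplication by $s_j$ switches the value of $\psi$, and $s_l$ preserves it. This contradicts $s_js_ls_j=s_ls_js_l$. Hence $W$ is not of type $H_3$ or $H_4$.

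Assume that $m_{ij}=4$. By Lemma \ref{polygon}(2), the functions $a_{ij}$ and $a_{ji}$ are constant on each coset of $W_{\{i,j\}}$, take values in $\{1,2\}$, and have product $2$. With \eqref{invariant}, this shows that both are constant on $W$.

Together with \eqref{small}, we have shown that all the functions $a_{ij}$ are constant in every remaining case. Setting $c_{ii}=2$ and $c_{ij}=-a_{ij}$ gives a Cartan matrix with Weyl group $W$. By \eqref{exchange} and induction on length, $g_i(w)=w\omega_i$. So $\sigma(T_w)=w\sigma_+$.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{ifpart} and \ref{onlyif}.

\begin{proof}[Proof of Theorem \ref{existence}]
(1) Both kinds of posets are compatible with products, which gives the `if' part. Conversely, if $m_{ij}=2$, then $\Sigma_{ij}(1)=\Sigma(\Lambda_{\{i,j\}})$ has four rays. By Lemma \ref{arrow} there are no extensions between $S_i$ and $S_j$. Hence $\Lambda=\prod_t\Lambda_t$, where the vertices of $\Lambda_t$ index the simple reflections of $W_t$. The silting complexes containing all the projectives of the other factors form a copy of $\tsilt\Lambda_t$. They are the complexes reached from $\Lambda$ by mutations at these vertices, namely the $T_w$ with $w\in W_t$.

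(2) Nonexistence follows from (1) and Proposition \ref{onlyif}. Existence follows from (1), Theorem \ref{known} and \cite[Proposition 6.1]{K2}.
\end{proof}

\subsection{Type $D$}
We use the coordinates $\alpha_j=\e_j-\e_{j+1}$ for $j\le f$, $\alpha_p=\e_{n-1}-\e_n$ and $\alpha_q=\e_{n-1}+\e_n$. We identify $V^*$ with $V$ and write $\theta_j=\theta(\e_j)$. Then $M_p(a,o)$ and $M_q(a,o)$ have dimension vectors $\e_a-\e_n$ and $\e_a+\e_n$.

A string $M$ with $\theta(M)=0$ is $\theta$-stable if and only if, for each arrow acting on it, $\theta$ is positive on the part of $M$ on the source side of that arrow. The same holds for semistability with weak inequalities. Indeed, the value of $\theta$ on a submodule is minus the sum of these numbers over the arrows entering it. For $M_s(a,o)$, the stability condition says that $\theta_a-\theta_{j+1}$ has sign $o_j$ for $a\le j\le f$.

Twins are simultaneously stable for the $\theta$ that makes all these numbers equal to $1$. To each pair $(X,Y)$ with $\Ext^1(X,Y)$ listed in Condition \ref{condD}(c), we attach two points $\mu$ and $\theta$.
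\begin{enumerate}[(I)]
\item For $X=M_p(a,+)$ and $Y=M_q(b,-)$, put $\mu=\e_a-\e_b$ and $\theta=\mu+\e_n$.
\item For $X=M_s(b,o)$ and $Y=M_{s'}(a,o)$, take any $\mu$ with $\mu_a=\mu_b=0$ and all other coordinates $\pm1$, subject to two rules. First, $\mu_{j+1}$ has sign opposite to $o_j$ for $a\le j\le f$ with $j\ne b-1$. Second, $\mu_n=1$ exactly when $s'=p$. Put $\theta_a=\frac12$, $\theta_b=-\frac12$, $\theta_n=\frac12\mu_n$, and $\theta_j=\mu_j$ otherwise.
\end{enumerate}
In both cases the following are read off from the coordinates:
\begin{itemize}
\item $X$ and $Y$ are $\theta$-stable, and $\dv X+\dv Y=\e_a+\e_b$;
\item $\mu(X)=1$ and $\mu(Y)=-1$;
\item the open segment from $\mu$ to $\theta$ lies in a single open face of $\Sigma(C)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{typeD}]
Suppose that $\sttilt\Lambda$ is the weak order of type $D_n$. Then $\Sigma(\Lambda)=\Sigma(C)$ by Theorem \ref{main}. By Theorem \ref{reduction}, $\Sigma(\Lambda_\Gamma)$ is the Coxeter fan of $\Gamma$ for every subdiagram $\Gamma$. So Lemma \ref{arrow} and Theorem \ref{kase} give (a).

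Let $X,Y$ be a pair occurring in (b) or (c). They are simultaneously stable, and stability is an open condition in $(\dv X)^\perp\cap(\dv Y)^\perp$. So they are $\theta$-stable for some $\theta$ in the relative interior of a cone $\sigma(U)$ of codimension two. They are then the two simple objects of $\mathcal W_\theta\simeq\mod\Lambda^U$. The fan $\Sigma(\Lambda^U)$ is the Coxeter fan of type $A_1\times A_1$ for twins, and of type $A_2$ for the pairs in (c). Lemma \ref{arrow} gives (b) and (c).

Conversely, assume Condition \ref{condD}. By Example \ref{typeA} and Proposition \ref{ifpart}, $\Sigma(\Lambda_\Gamma)$ is the Coxeter fan of $\Gamma$ for each maximal path $\Gamma$.

\smallskip\noindent\emph{Step 1. Property {\rm(ii)} of Proposition \ref{coarse} holds.}
Let $B$ be a counterexample of minimal dimension, with $d$ and $D$ as in the proof of that proposition. The support of $B$ is connected and is not a path, so it is of type $D$. Conditions (a) and (b) pass to the corresponding factor algebra, so we may assume that $B$ is sincere.

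The polyhedral cone $D$ has dimension $n-1$. It contains no line, since $\theta,-\theta\in D$ forces $\theta$ to vanish on all composition factors of $B$. So $D$ has at least $n-1\ge3$ facets. At a general point $\theta$ of a facet, the dimension vectors of the $\theta$-stable factors of $B$ lie in the plane orthogonal to that facet. They are proportional to roots by minimality, and their sum is $d$, so they span the plane. Hence $d$ lies on at least $n-1$ distinct planes spanned by roots.

Such a plane has one of the forms
\[
\langle\e_i,\e_j\rangle,\qquad\langle\e_i\pm\e_j,\ \e_j\pm\e_l\rangle,\qquad\langle\e_i\pm\e_j,\ \e_l\pm\e_m\rangle,
\]
with distinct indices. Recall that $d$ is not proportional to a root. If $d$ has one nonzero coordinate, it lies on exactly $n-1$ such planes, all of the first form. If it has two or three, it lies on at most one. If it has four, it lies on at most three, and on more than one only if the four coordinates have equal absolute value. If it has more, it lies on none.

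So either $d$ is proportional to some $\e_i$, or $n=4$ and $d$ is proportional to $(\pm1,\pm1,\pm1,\pm1)$. A diagram automorphism of $D_4$ carries the second case to the first, and (a) and (b) are invariant under it. Since $B$ is sincere, $d$ is proportional to $\e_1$. All the $n-1$ planes $\langle\e_1,\e_j\rangle$ must then come from facets.

Take a general point $\theta$ of the facet on which $\theta_1=\theta_n=0$, and let $o_j$ be the sign of $-\theta_{j+1}$. Each $\theta$-stable factor of $B$ has dimension vector proportional to $\e_1\mp\e_n$, so it is a module over $\Lambda_\Gamma$ with $\Gamma=\{1,\dots,f,s\}$ and $s\in\{p,q\}$. The restriction of $\theta$ lies on exactly one reflecting hyperplane of $\Gamma$. By Theorem \ref{reduction}, $\Lambda_\Gamma$ has only one $\theta$-stable module, and this is $M_s(1,o)$.

Thus $B$ is filtered by the twins $M_p(1,o)$ and $M_q(1,o)$, and both occur. By (b) there are no extensions between them in either direction. So $B$ is decomposable, a contradiction.

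\smallskip\noindent\emph{Step 2. $\Sigma(\Lambda)=\Sigma(C)$.}
Suppose not. By Step 1, Proposition \ref{coarse} and Lemma \ref{leafwall}, there are a leaf $i$ and $w\in W$ such that $\lambda=w\omega_i$ and $\lambda'=ws_i\omega_i$ lie in one cone of $\Sigma(\Lambda)$. We may assume that $\beta=w\alpha_i=\lambda-\lambda'$ is a positive root. Put $\mu=\lambda+\lambda'$, so that $\mu(\beta)=0$ and $\lambda(\beta)=1$. By \eqref{vanish}, it suffices to find a $\mu$-semistable module with dimension vector $\beta$.

If the support of $\beta$ is a path, a suitably oriented string will do. Otherwise $\beta=\e_a+\e_b$ with $a<b<n$. If $i=1$, then $\lambda,\lambda'\in\{\pm\e_j\}$, and so $\mu=\pm(\e_a-\e_b)$. If $i\in\{p,q\}$, then $\lambda,\lambda'\in\{\pm\frac12\}^n$, so $\mu_a=\mu_b=0$ and all other coordinates of $\mu$ are $\pm1$. Hence $\mu$ arises as in (I) or (II) from a pair $(X,Y)$, with a second point $\theta$.

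By (c) there is a nonsplit sequence $0\to Y\to E\to X\to0$. The only nonzero proper submodule of $E$ on which $\theta$ is not negative is $Y$, and $\mu(Y)<0$. So $E$ is semistable at the points of the open segment from $\mu$ to $\theta$ which are close to $\theta$.

This segment lies in one open face of $\Sigma(C)$. By Proposition \ref{coarse}(iii), it therefore lies in the relative interior of one cone of $\Sigma(\Lambda)$. By Theorem \ref{reduction}(2), $E$ is semistable along the whole segment, and so also at $\mu$. This proves Step 2, and Proposition \ref{ifpart} completes the proof.
\end{proof}

\section{Some remarks on complexity}

Condition (K) can be checked by linear algebra in time polynomial in $\dim_k\Lambda$. Condition \ref{condD} is an exponentially long list. We show that this difference is real.

Let $Q$ be the double quiver of $D_n$. Its arrows are $x_j:j\to j+1$ for $j<f$, $x_s:f\to s$ for $s\in\{p,q\}$, and their opposites $x_j^*$, $x_s^*$. At the vertex $j\le f$ put
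\[
L_j=x_{j-1}^*x_{j-1}\quad(L_1=0),\qquad R_j=x_jx_j^*\quad(j<f),\qquad R_f=x_px_p^*+x_qx_q^*.
\]
A \emph{reversal} in a path is a pair of consecutive opposite arrows. Given scalars $r=(r_j^+,r_j^-)_{1\le j<f}$, let $\Lambda(r)$ be the quotient of $kQ$ by the following relations.
\begin{enumerate}[(R1)]
\item All paths with at least three reversals vanish.
\item $L_f=R_f$ and $x_p^*x_p=x_q^*x_q=0$.
\item $L_jx_j=x_j(R_{j+1}+r_j^+L_{j+1})$ and $x_j^*L_j=(R_{j+1}+r_j^-L_{j+1})x_j^*$ for $1\le j<f$.
\end{enumerate}
There are $O(n^4)$ paths with at most two reversals, so $\dim_k\Lambda(r)=O(n^4)$. For a word $o$, define scalars $t_j=t_j(o)$ by
\[
t_f=t_{f-1}=1,\qquad t_{j-1}=t_{j+1}+r_j^{o_j}t_j\quad(1\le j<f).
\]

\begin{proposition}\label{family}
The algebra $\Lambda(r)$ satisfies parts {\rm(a)} and {\rm(c)} of Condition \ref{condD}. For $a<f$, the twins $M_p(a,o)$ and $M_q(a,o)$ have a nonsplit extension if and only if $t_{a-1}(o)=0$. The other twins have none. Hence $\sttilt\Lambda(r)$ is the weak order of type $D_n$ if and only if no $t_j(o)$ vanishes.
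\end{proposition}
\begin{proof}
(a) Every relation is a combination of paths with a reversal. So strings are modules, and shortest paths are nonzero. Fix a maximal path $\Gamma$, and let $A_j$ be the subalgebra of $e_j\Lambda(r)_\Gamma e_j$ generated by $e_j$ and the $2$-cycles. Relations (R2) and (R3) give $A_ix=xA_j$ for every arrow $x:i\to j$. By induction on length, each path from $i$ to $j$ lies in $A_i\pi_{ij}=\pi_{ij}A_j$. This gives (K).

Relation (R1) holds in every extension of a string by a string, formed as a representation of $Q$. Indeed, a path acting nontrivially passes from the quotient to the submodule at most once, and it has no reversal before or after that arrow. Below, $u_j$ and $v_j$ denote the basis vectors of the quotient string and of the substring.

Consider the groups in (c). If $a$ or $b$ equals $f+1$, one string is simple. Joining it to the other by one arrow gives a nonsplit extension on which all paths with a reversal act as zero. So we may assume that $a,b\le f$.

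For the quotient $M_p(a,+)$ and the submodule $M_q(b,-)$, add to the direct sum the actions $u_px_p^*=v_f$ and $u_fx_q=-v_q$. Then all $L_j$, $R_j$ and $x_s^*x_s$ act as zero, so the relations hold. The extension does not split, since $x_px_p^*$ acts nontrivially.

Next take the quotient $M_s(b,o)$ and the submodule $M_{s'}(a,o)$, where either $a=b$, or $a<b$ and $o_{b-1}=+$. For scalars $z_{b-1},\dots,z_f$, with $z_{b-1}=0$ if $a=b$, define $E(z)$ by adding the following actions to the direct sum.
\begin{itemize}
\item For $\max(a,b-1)\le j<f$, the arrow between $j$ and $j+1$ which is not selected by $o_j$ sends the vector $u$ at its source to $z_j$ times the vector $v$ at its target.
\item If $o_f=+$, then $u_sx_s^*=z_fv_f$. If $o_f=-$, then $u_fx_{s'}=z_fv_{s'}$.
\end{itemize}
All $2$-cycles kill the submodule, and $x_p^*x_p$ and $x_q^*x_q$ act as zero. For $b\le j\le f$ we have $u_jL_j=z_{j-1}v_j$ and $u_jR_j=z_jv_j$. Thus (R2) says that $z_{f-1}=z_f$. For $b\le j<f$, the relation (R3) for the selected arrow says that $z_{j-1}=z_{j+1}+r_j^{o_j}z_j$. In all the other relations (R3), every term acts as zero.

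So $E(z)$ is a module if and only if $z_j=z_ft_j(o)$ for $b-1\le j\le f$. It is then nonsplit if and only if $z_f\ne0$. For $a<b$, taking $z_f=1$ finishes the proof of (c).

For $a=b$, every extension has the form $E(z)$. Indeed, the selected arrows between $a$ and $f$ act invertibly, so we can choose lifts $u_j$ which they map to one another. After replacing all these $u_j$ by $u_j+hv_j$ for a suitable scalar $h$, we have $u_fx_{s'}=0$ if $o_f=+$, and $u_sx_s^*=u_f$ if $o_f=-$. Since $z_{a-1}=0$, a nonsplit extension exists if and only if $t_{a-1}(o)=0$.

For twins with common part $\{s,f\}$, the same normal form has two parameters. The relation $x_s^*x_s=0$ kills the one on the common edge, and then $L_f=R_f$ kills the other. The last assertion of the proposition now follows from Theorem \ref{typeD}.
\end{proof}

In the next theorem $k=\overline{\mathbb Q}$. An algebra $kQ/I$ with $n$ vertices is given by $Q$, a basis of paths, and its multiplication table, which is assumed to have rational entries.

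\begin{theorem}\label{hard}
Deciding whether $\sttilt\Lambda$ is the weak order of type $D_n$ is coNP-complete.
\end{theorem}
\begin{proof}
Condition \ref{condD}(a) can be checked in polynomial time. A failure of (b) or (c) is certified by a pair of strings, whose extension group is computed by linear algebra. So the problem is in coNP.

Take an instance of the NP-complete subset sum problem \cite{Kr}. It consists of positive integers $m_1,\dots,m_h$ and $N$, and asks whether $N$ is the sum of some of the $m_i$. Put $f=2h+2$ and
\[
r_{2i+1}^+=m_i\quad(1\le i\le h),\qquad r_1^+=r_1^-=-1-N,
\]
and let all other parameters be zero. The multiplication table of $\Lambda(r)$ is obtained in polynomial time, by Gaussian elimination in the span of the paths with at most two reversals.

The recursion gives $t_j(o)=1$ for odd $j$ and $t_j(o)\ge1$ for even $j\ge2$, while
\[
t_0(o)=\sum_{1\le i\le h,\ o_{2i+1}=+}m_i\ -\ N.
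\]
By Proposition \ref{family}, $\sttilt\Lambda(r)$ is the weak order of type $D_n$ if and only if the instance has no solution.
\end{proof}

\begin{remark}
The same algebras give an unconditional lower bound. Take $m_i=2^{i-1}$ and $0\le N<2^h$. Then Condition \ref{condD} fails only for the twins $M_p(1,o),M_q(1,o)$ in which $o_3,o_5,\dots,o_{2h+1}$ encode the binary digits of $N$. These sets of twins are disjoint for different $N$. So for even $n$, any part of Condition \ref{condD} which still characterizes the weak order must keep at least $2^{(n-4)/2}$ of the equations in (b).
\end{remark}

\end{document}
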